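# Selection of physical measures in slow–fast systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general theory of singularly perturbed ODEs says that the fast motion stays near the global attractor of the frozen equation, and that the slow motion is averaged against some invariant measure. It does not say which one. We consider any $C^1$ slow–fast system, with dependence on the fast time allowed. For almost every smooth slow forcing, we prove that the limiting measures satisfy the entropy inequality of Sinai–Ruelle–Bowen (SRB) measures along every partially hyperbolic splitting. Nothing is assumed about the bifurcations that are crossed. We deduce a nonautonomous Tikhonov theorem for scalar equations with no stability hypothesis. The main estimate also gives, without any forcing, the averaging principle for fully coupled systems whose fast motion is a Lorenz attractor. Finally, we prove the averaging principle for almost every smooth slow sweep through the quadratic family.

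## 1. Introduction

We study, as $\varepsilon\to0$, the system
$$\dot x=f\big(t,\theta\cdot\tfrac t\varepsilon,x,y\big)+p^x(t),\qquad \varepsilon\dot y=g\big(t,\theta\cdot\tfrac t\varepsilon,x,y\big)+p^y(t),\qquad 0\le t\le T.\tag{1}$$
Here $z=(x,y)\in\mathbb R^n\times\mathbb R^m=\mathbb R^d$, and $n=0$ is allowed. The map $(\tau,\theta)\mapsto\theta\cdot\tau$ is a continuous flow on a compact metric space $\Theta$, for instance the hull of a function of the fast time. The functions $f,g$ and their $z$-derivatives are continuous, and $p=(p^x,p^y)$ is a smooth slow forcing. Freezing $t$ and $x$ gives the *layer equation*
$$dy/d\tau=g(t,\theta\cdot\tau,x,y)+p^y(t).$$

The basic problem is to identify the part of the layer dynamics that a solution follows. One expects it to follow an attractor, with the statistics of the physical (SRB) measure.

### 1.1 Previous results

Tikhonov's theorem [Ti] settles the problem along a branch of stable equilibria. Beyond that, there are two kinds of results.

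*General systems.* Artstein and Vigodner [AV], and Artstein [Ar] in the nonautonomous case, showed that limits of the slow motion solve a differential inclusion. It is obtained by averaging $f$ against all invariant measures of the layer equation. Longo, Obaya and Sanz [LOS] proved that the fast motion tracks the inflated pullback attractor; see also [LNOS]. These results hold through bifurcations. But the attractor contains every repeller, saddle and connecting orbit, and the inclusion allows every invariant measure on them.

*Systems with a distinguished measure.* Anosov [An] proved averaging, in measure with respect to the initial data, for ergodic fast flows with a smooth invariant density. Kifer [K1, K3] proved it for uniformly hyperbolic attractors, with exponential bounds. The methods of [Do, K2] reach some partially hyperbolic systems, and [DL] gives fine limit theorems for expanding circle maps. A prescribed slow drift is treated in [St, LS] for certain strongly chaotic families and for intermittent maps. Quadratic maps appear in [KKM], but with a parameter that is constant along each orbit.

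To my knowledge, no averaging theorem was known for the Lorenz attractor with feedback, for a sweep through the quadratic family, or for dissipative systems that cross arbitrary bifurcations.

For the last two problems there is a real obstruction. In analytic systems the solution can follow an unstable equilibrium for a slow time of order one [Ne]. The same delay occurs when the quadratic map is swept linearly through a period doubling [Ba]. At particular bifurcations, noise or loss of analyticity is known to destroy the delay [Ne, BG]. We show that almost every smooth forcing removes this obstruction, whatever the bifurcations are.

### 1.2 Definitions

Let $W=[0,T]\times\Theta\times\mathbb R^d$. The layer equation defines a flow $\Phi^\tau$ on $W$, possibly local, which fixes $t$ and $x$. Let $A^\tau(w)$ be the derivative of its $y$-component with respect to $y$. A solution of (1) has the *path* $w(t)=(t,\theta\cdot\frac t\varepsilon,z(t))$. We write $|S|$ for the Lebesgue measure of a set $S$.

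**Singular limits.** Take uniformly bounded solutions $z_k$ on $[0,T]$ with $\varepsilon_k\to0$. Along a subsequence:

- $x_k$ converges uniformly to some $\bar x$;
- the sets $w_k([0,T])$ converge in the Hausdorff metric to a compact set, whose slice at time $t$ we call $K_t$;
- the measures $\int_0^T\delta_{w_k(t)}\,dt$ converge to $\int_0^T\mu_t\,dt$, where $\mu_t$ is a probability on $K_t$.

We call $(\bar x,K_t,\mu_t)$ a *singular limit*. Then $\operatorname{dist}(w_k(t),K_t)\to0$ for every $t$, and $\dot{\bar x}=\int f\,d\mu_t+p^x$ for almost every $t$.

**Chain transitivity.** A compact invariant set $K$ is *chain transitive* if the following holds for all $u,v\in K$ and all $\alpha,\tau_*>0$. There are $N\ge1$, points $u=w_0,\dots,w_N=v$ in $K$, and times $\tau_i\ge\tau_*$ with $d(\Phi^{\tau_i}w_i,w_{i+1})<\alpha$.

**Splittings and entropy.** A *partially hyperbolic splitting* over a compact invariant set $K$ is a continuous $A^\tau$-invariant splitting $\mathbb R^m=E\oplus F$, of constant dimensions, such that for some integer $\ell\ge1$
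$$\|A^\ell|_E\|\,\|(A^\ell|_F)^{-1}\|\le\tfrac12\quad\text{on }K,\tag{2}$$
and either $\|A^\ell|_E\|\le\frac12$ on $K$ or $\|(A^\ell|_F)^{-1}\|\le\frac12$ on $K$. The splitting $E=0$, $F=\mathbb R^m$ always qualifies. For an invariant probability $\mu$ on $K$ put
$$J_F(\mu)=\int\log\big|\det A^1|_F\big|\,d\mu .$$
Let $h(\mu)$ be the entropy of $\Phi^1$ relative to the factor $\Theta$. When $\Theta$ is a point or is almost periodic, this is the usual entropy.

A *sectional-hyperbolic attractor* of an autonomous flow is a transitive attracting set whose equilibria are hyperbolic and which has such a splitting, with $E$ contracted, $\dim F\ge2$, and the area of all 2-planes in $F$ uniformly exponentially expanded. The Lorenz equations have one for all parameters near $(10,28,8/3)$ [Tu].

**Almost every function.** This is meant in the sense of prevalence [HSY]. A Borel set $S\subset C^\infty$ is prevalent if there is a random function $\Pi$ with compactly supported law, called a *probe*, such that $p_0+\Pi\in S$ almost surely for every $p_0$. Prevalent sets are dense, and countable intersections of prevalent sets are prevalent.

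### 1.3 Results

The first theorem replaces the whole attractor by a single chain transitive piece.

**Theorem A (tracking).** *For every $p$ and every singular limit, $K_t$ is chain transitive for all but countably many $t$.*

**Theorem B (selection).** *Fix $\theta$ and the initial value $z(0)$. For almost every $p\in C^\infty([0,T],\mathbb R^d)$ there is a set $\mathcal E\subset(0,1]$, with $|\mathcal E\cap(0,r)|=O(e^{-1/\sqrt r})$, such that every singular limit along $\varepsilon_k\notin\mathcal E$ has the following property. For almost every $t$,*
$$h(\mu_t)\ge J_F(\mu_t)\quad\text{for every partially hyperbolic splitting over }K_t .$$

**Corollary.** *For these singular limits and almost every $t$:*

1. *Suppose $\Theta$ is a point and $g$ is $C^2$ in $y$. If $K_t$ lies in a set $\Lambda$ that is a hyperbolic basic set or a sectional-hyperbolic attractor, then $\Lambda$ is an attractor and $\mu_t$ is its SRB measure.*
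2. *If $m=1$, then $\int \partial_yg\,d\mu_t\le0$, for any $\Theta$ and any $n$.*

By Theorem A, part 1 applies at almost every time at which the chain recurrent set of the layer flow is a finite disjoint union of such sets. The dynamics at all other times may be arbitrary.

The next theorem covers the standard scalar model of rate-induced tipping. It assumes no stability, concavity or continuity of attractors, and it needs no inflation.

**Theorem C (Tikhonov's theorem without a stability hypothesis).** *Let $n=0$ and $m=1$, and let $\Theta$ be minimal and uniquely ergodic, for example the hull of an almost periodic function. For almost every $p$, every singular limit in Theorem B has the following form. There are an open set $\Omega\subset(0,T)$ of full measure and a continuous function $u:\Omega\times\Theta\to\mathbb R$ such that the graph of each $u(t,\cdot)$ is invariant and uniformly exponentially attracting for the layer flow, and*
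$$y_k(t)-u\big(t,\theta\cdot\tfrac t{\varepsilon_k}\big)\to0\quad\text{locally uniformly on }\Omega .$$

The next theorem needs no forcing and no genericity.

**Theorem D (fully coupled averaging for Lorenz attractors).** *Let $p=0$, and let $f,g$ be $C^2$ functions of $(x,y)$ only. Let $X\subset\mathbb R^n$ be compact, and let $V\subset\mathbb R^m$ be a compact domain with smooth boundary. Suppose that for each $x\in X$:*

- *the field $g(x,\cdot)$ points strictly inward on $\partial V$;*
- *its maximal invariant set $\Lambda_x\subset V$ is a sectional-hyperbolic attractor, with $\dim F$ independent of $x$.*

*Let $\nu_x$ be the SRB measure of $\Lambda_x$. Let $X_0\subset X$ be compact, with $\operatorname{dist}(X_0,\mathbb R^n\setminus X)>T\max_{X\times V}|f|$.*

*Then for every $\alpha>0$ there are $C,c>0$ with the following property. For all initial data in $X_0\times V$ outside a set of measure at most $Ce^{-c/\varepsilon}$, the slow motion is within $\alpha$, uniformly on $[0,T]$, of a solution of*
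$$\dot x=\int f(x,y)\,d\nu_x(y).$$

The averaged field is continuous, by [Ara].

The last theorem concerns the simplest family with critical points. Let $q_a(y)=a-y^2$. For almost every $a\in(0,2)$ it has a unique physical measure $\nu_a$ [Ly]. This measure is periodic for an open dense set of parameters and absolutely continuous for a set of positive measure.

**Theorem E (slow sweep through the quadratic family).** *Fix $y_0\in[-1,1]$. For almost every $a\in C^\infty([0,1])$ with values in $(0,2)$, there is $\mathcal E\subset(0,1]$ with $\int_{\mathcal E}d\varepsilon/\varepsilon<\infty$ such that the orbit $y_{i+1}=a(\varepsilon i)-y_i^2$ satisfies*
$$\varepsilon\sum_{0\le i\le1/\varepsilon}\phi(\varepsilon i,y_i)\longrightarrow\int_0^1\!\!\int\phi(t,y)\,d\nu_{a(t)}(y)\,dt$$
*for every continuous $\phi$, as $\varepsilon\to0$ outside $\mathcal E$.*

Thus a single slowly swept orbit draws the bifurcation diagram, with the correct weights.

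### 1.4 Scope and method

Because of bifurcation delay [Ne, Ba], Theorems B and E become false if "almost every" is replaced by "every", and analytic forcings provide counterexamples. The set $\mathcal E$ contains the canard values of $\varepsilon$, which do occur [GI].

Some questions remain open. Theorem B does not say which of several attractors is chosen. It does not identify $\mu_t$ when $K_t$ has no suitable splitting. Theorem E has no feedback from $y$ to the parameter.

The proof of Theorem B has two parts. First, the states whose future violates the entropy inequality have volume at most $e^{-c/\varepsilon}$. Second, the high frequencies of a typical smooth forcing spread the state, at any given slow time, over a volume $e^{-o(1/\varepsilon)}$. This erases the exponential memory that causes delay.

Several ingredients have precedents. The comparison of volume with entropy goes back to Bowen and Ruelle [BR], and appears for a single $C^1$ map in [CCE, CYZ]. Proving averaging through large deviations is Kifer's idea [K1]. Selection of SRB measures by noise appears in [CY]. Theorem A is an analogue of Conley's theorem on limit sets [Co]. Section 7 uses parameter exclusion in the spirit of [BC].

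## 2. Preliminaries and proof of Theorem A

All statements about (1) concern bounded solutions. We may therefore cut off $f$ and $g$ outside a ball in $z$. In almost-everywhere statements we treat all integer radii simultaneously. After the cut-off, $f,g,D_zf,D_zg$ are bounded and uniformly continuous.

Gronwall's inequality, applied to (1) and to its variational equation, gives the following.

**(G)** Fix $\tau_1$ and $M$. As $\varepsilon\to0$, the point $w(s+\varepsilon\tau)$ is $o(1)$-close to $\Phi^\tau w(s)$. The map $z(s)\mapsto z(s+\varepsilon\tau)$ is $o(1)$-close in $C^1$ to the corresponding layer map. Both statements are uniform in $s$, in $|\tau|\le\tau_1$, and in $\|p\|_{C^1}\le M$.

By (G), $K_t$ is invariant for $0<t<T$. Also $\int_0^T[\chi(\Phi^\tau w_k)-\chi(w_k)]\,dt\to0$ for continuous $\chi$. So $\int\mu_t\,dt$ is invariant, and hence so is almost every $\mu_t$, as in [AV, Ar].

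**Lemma 1.** *Let $\varrho$ be a Borel measure on $(0,1]$, and let $X_1,X_2,\dots\ge0$ be $\varrho$-integrable. Then there is a set $\mathcal E$ with $\varrho(\mathcal E)\le1$ such that every $X_j(\varepsilon)$ tends to $0$ as $\varepsilon\to0$ outside $\mathcal E$.*

*Proof.* The set $\{X_j>1/i\}$ has finite measure. So its intersection with some interval $(0,r_{ij})$ has measure below $2^{-i-j}$. Let $\mathcal E$ be the union of these intersections. ∎

**Proof of Theorem A.** For each $O$ in a countable base of $W$, let $D_O=\{t:K_t\cap O\ne\emptyset\}$. Only countably many points of a subset of $\mathbb R$ are isolated in it from the left or from the right. Discard these points for every $O$, and discard $0$ and $T$.

Let $t$ be a remaining time, and let $u,v\in K_t$. There are $t'<t<t''$ arbitrarily close to $t$, with points $u'\in K_{t'}$ and $v'\in K_{t''}$ arbitrarily close to $u$ and $v$. For large $k$, the path $w_k$ passes near $u'$ and later near $v'$. In between it stays near $K_t$, by compactness of the Hausdorff limit.

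The fast duration of this arc tends to infinity. Cut it into pieces of fast length between $\tau_*$ and $2\tau_*$. Replace the end points by $u$ and $v$, and the other cut points by nearest points of $K_t$. By (G) and uniform continuity of $\Phi$, this is a chain with arbitrarily small errors. ∎

## 3. The exponential estimate

To treat all forcings at once, add to $W$ a coordinate $a\in\mathbb R^m$ fixed by $\Phi$, and use the layer equation $y'=g+a$. A path gets the coordinate $a=p^y(t)$. Now $\Phi$ does not depend on $p$. Singular limits lift to this space with the same splittings and the same $h$ and $J_F$. We use the maximum of the metrics on the factors.

A *test* is a pair $(U,\chi)$, with $U\subset W$ open and bounded and $\chi\in C(W)$, that has the following property. For every $M$ there are $C$ and $\varepsilon_0$ such that
$$\int_{Z}\exp\Big(\frac1\varepsilon\int_s^{s'}\chi(w(t))\,dt\Big)\,dz\le C\tag{3}$$
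whenever $\varepsilon<\varepsilon_0$, $\|p\|_{C^1}\le M$ and $0\le s<s'\le T$. Here $w$ is the path with $z(s)=z$, and $Z$ is the set of $z$ for which $w([s,s'])\subset U$. By Chebyshev's inequality, a test satisfies
$$\Big|\Big\{z\in Z:\int_s^{s'}\chi(w(t))\,dt>\alpha\Big\}\Big|\le Ce^{-\alpha/\varepsilon}.\tag{4}$$

**Proposition 2.** *Let $K\subset W$ be a compact invariant set with a partially hyperbolic splitting. Let $\mu$ be an invariant probability on $K$ with $h(\mu)<J_F(\mu)$. Then there is a test with $K\subset U$ and $\int\chi\,d\mu>0$.*

*Proof.* Fix $\delta>0$ with $3\delta<J_F(\mu)-h(\mu)$. Let $\psi$ be a continuous extension to $W$ of $\log|\det A^\ell|_F|$, so that $\int\psi\,d\mu=\ell J_F(\mu)$.

Given a starting time $s_0$, write $w_j=w(s_0+\varepsilon j\ell)$. Let $z_j$ be its $z$-component, and let $P_j$ be the transition map $z_j\mapsto z_{j+1}$.

**Step 1: volume.** We find $\rho$ and $C$ with the following property, where $U$ is the $\rho$-neighbourhood of $K$ and $\varepsilon$ is small. If $w_0,\dots,w_{L-1}\in U$, then the set $B=\{\tilde z_0:|\tilde z_j-z_j|<3\rho\text{ for all }j<L\}$ satisfies
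$$|B|\le C\exp\Big(\delta L-\sum_{j<L}\psi(w_j)\Big).\tag{5}$$

Measure tangent vectors by the norm $(\kappa^{-2}|x|^2+|y|^2)^{1/2}$. In this norm the $z$-derivative of $\Phi^\ell$ differs from $\mathrm{Id}\oplus A^\ell$ by $O(\kappa)$.

Add the $x$-space to $F$ if $\|A^\ell|_E\|\le\frac12$ on $K$, and add it to $E$ otherwise. This gives a continuous splitting $\mathbb R^d=\hat E\oplus\hat F$ that is invariant under $\mathrm{Id}\oplus A^\ell$. It still satisfies (2), and the Jacobian along $\hat F$ is $e^\psi$.

Choose $v_j\in K$ within $\rho$ of $w_j$. Given $\gamma>0$, take first $\kappa$, then $\rho$, then $\varepsilon$ small. By (G) and uniform continuity, $\Phi^\ell v_j$ is close to $v_{j+1}$. Write $DP_j$ in blocks with respect to the splittings at $v_j$ and $v_{j+1}$. On the ball of radius $3\rho$ about $z_j$, each block is within $\gamma$ of the corresponding block of a constant matrix $\operatorname{diag}(S_j,R_j)$, where
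$$\|S_j\|\le\tfrac23\|R_j^{-1}\|^{-1},\qquad\|R_j^{-1}\|^{-1}\ge c_0,\qquad\log|\det R_j|\ge\psi(w_j)-\tfrac\delta2 .$$
The constant $c_0>0$ depends only on $K$ and $\ell$. We take $\gamma\le c_0/12$ with $(1-2\gamma/c_0)^d\ge e^{-\delta/2}$.

Consider the cones $\{e+u:e\in\hat E,\ u\in\hat F,\ |e|\le|u|,\ u\neq0\}$. Every matrix of the above form maps the cone at $v_j$ into the cone at $v_{j+1}$. This applies to averages of $DP_j$ along segments, and hence to differences of orbits that start in $B$.

Let $\Psi$ send $\tilde z_0\in B$ to the pair formed by the $\hat E$-coordinate of $\tilde z_0-z_0$ and the $\hat F$-coordinate of $\tilde z_{L-1}-z_{L-1}$. If two distinct points have the same first coordinate, their difference lies in the cone, so their second coordinates differ. Thus $\Psi$ is injective. Its image has bounded volume.

Up to a bounded factor, the Jacobian of $\Psi$ is the determinant of the $\hat F\to\hat F$ block of $D(P_{L-2}\circ\dots\circ P_0)$. The images of $\hat F$ stay in the cones, so this block is a product of matrices within $2\gamma$ of the $R_j$. Its determinant has modulus at least $\prod_{j<L-1}e^{\psi(w_j)-\delta}$. This proves (5).

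**Step 2: the function $\chi$.** Let $\mathcal P$ be a finite partition of $\mathbb R^d$ with $\mu$-null boundaries. We require that it consist of cubes of diameter less than $\rho$ covering the projection of the $\rho$-neighbourhood of $U$, together with the complement of their union. Regard $\mathcal P$ as a partition of $W$.

By the definition of relative entropy, there are $N$ and a finite partition $\mathcal Q$ of $\Theta$, with null boundaries, such that
$$H_\mu(\mathcal R\mid\mathcal Q)<N\ell\,(h(\mu)+\delta),\qquad\text{where }\mathcal R=\bigvee_{j<N}\Phi^{-j\ell}\mathcal P .$$

Perturb the conditional probabilities slightly, to obtain numbers $\pi(R|Q)>0$ with $\sum_R\pi(R|Q)=1$ for every $Q$. Then $b(w)=\log\pi(\mathcal R(w)|\mathcal Q(w))$ satisfies $\int b\,d\mu>-N\ell(h(\mu)+\delta)$. The function $b$ is bounded and $\mu$-almost everywhere continuous. So some continuous $\beta\le b$ satisfies the same inequality. Define $\chi$ by
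$$N\ell\,\chi=\beta+\sum_{j<N}\psi\circ\Phi^{j\ell}-2\delta N .$$
Then $\int\chi\,d\mu\ge J_F(\mu)-h(\mu)-3\delta>0$.

**Step 3: summation.** Let $L=kN$, and consider the orbits with $w_0,\dots,w_{L-1}\in U$. By (G), for small $\varepsilon$ and $j<N$, the point $w_{iN+j}$ is within $\rho$ of $\Phi^{j\ell}w_{iN}$, and the values of $\psi$ at these two points differ by at most $\delta$.

Label an orbit by the atoms $R^i=\mathcal R(w_{iN})$, $i<k$. The atoms $Q^i=\mathcal Q(w_{iN})$ are the same for all orbits. We have
$$\exp\sum_{i<k}N\ell\,\chi(w_{iN})\le\prod_{i<k}\pi(R^i|Q^i)\cdot\exp\Big(\sum_{j<L}\psi(w_j)-\delta L\Big).$$
Two orbits with the same label stay within $3\rho$ of each other. By (5), the last factor has integral at most $C$ over the initial points with a given label. The products $\prod_i\pi(R^i|Q^i)$ sum to $1$ over all labels. Hence
$$\int\exp\Big(\sum_{i<k}N\ell\,\chi(w_{iN})\Big)\,dz_0\le C,\tag{6}$$
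where the integral is over the orbits considered.

**Step 4: continuous time.** Let $k=\lfloor(s'-s)/(\varepsilon N\ell)\rfloor-1$. If $k\le0$, then (3) is trivial. Otherwise the exponent in (3) differs by a bounded amount from
$$\frac1{N\ell}\int_0^{N\ell}\sum_{i<k}N\ell\,\chi\big(w(s+\varepsilon r+\varepsilon iN\ell)\big)\,dr .$$
Apply Jensen's inequality in $r$, and then (6) with $s_0=s+\varepsilon r$. The change of variables $z(s)\mapsto z(s+\varepsilon r)$ has Jacobian bounded below. This gives (3). ∎

## 4. Proof of Theorem B and the Corollary

**A countable family of tests.** Shrinking $U$, or lowering $\chi$ on $U$, preserves (3). So the test in Proposition 2 can be chosen with $U$ a finite union of sets from a fixed countable base, and with $\chi$ in a fixed countable dense subset of $C(W)$. Let $\mathcal T$ be the countable family of all tests of this form.

Fix $(U,\chi)\in\mathcal T$ and rational numbers $0<s<s'<T$ and $\alpha>0$. Let $X(\varepsilon,p)=1$ if the solution with the given initial value satisfies
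$$w([s,s'])\subset U\quad\text{and}\quad\int_s^{s'}\chi(w(t))\,dt>\alpha,$$
and let $X(\varepsilon,p)=0$ otherwise. We claim that the Borel condition
$$\int_0^1X(\varepsilon,p)\,e^{1/\sqrt\varepsilon}\,d\varepsilon<\infty\tag{7}$$
holds for a prevalent set of $p$.

**The probe.** Let $\zeta\ge0$ be smooth, supported in $(0,1)$, with integral $1$. Let $\xi_j$ be independent and uniform on $[-1,1]^d$. Put
$$\Pi(t)=\sum_{j\ge1}2^{-j^2}\xi_j\,\zeta\big(2^j(s-t)\big).$$
The series converges in $C^\infty$ uniformly in $(\xi_j)$, so its law has compact support. Also $\Pi=0$ on $[s,T]$.

Let $p=p_0+\Pi$. For small $\varepsilon$, choose $j$ with $\varepsilon^2/2<2^{-j}\le\varepsilon^2$, and condition on all $\xi_i$ with $i\ne j$. The state at time $s-2^{-j}$ is then fixed.

The variational equation of (1) has coefficients of size $O(1/\varepsilon)$. So its transition matrices within $[s-2^{-j},s]$ equal $\mathrm{Id}+O(\varepsilon)$. By variation of constants,
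$$\frac{\partial z(s)}{\partial\xi_j}=\big(\mathrm{Id}+O(\varepsilon)\big)D,\qquad D=2^{-j^2-j}\operatorname{diag}(\mathrm{Id}_n,\varepsilon^{-1}\mathrm{Id}_m).$$
The map $D\xi_j\mapsto z(s)$ has derivative close to the identity on a convex set. It is therefore injective, with Jacobian at least $\frac12$. Hence the law of $z(s)$ has density at most $\exp(C\log^2\varepsilon)$.

The equation on $[s,s']$ is not random. By (4),
$$\mathbb E\,X(\varepsilon,p)\le C\exp\big(C\log^2\varepsilon-\alpha/\varepsilon\big)$$
for small $\varepsilon$. So (7) holds almost surely, which proves the claim.

**Conclusion.** For almost every $p$, condition (7) holds for all the countably many functions $X$. Lemma 1, with $d\varrho=e^{1/\sqrt\varepsilon}d\varepsilon$, gives a set $\mathcal E$ with $|\mathcal E\cap(0,r)|\le e^{-1/\sqrt r}$. Each $X$ vanishes for all small $\varepsilon\notin\mathcal E$.

Take a singular limit along $\varepsilon_k\notin\mathcal E$, and a test $(U,\chi)\in\mathcal T$. The set $O_U=\{t:K_t\subset U\}$ is open in $[0,T]$. Let $[s,s']\subset O_U\cap(0,T)$ be a rational interval. Then $w_k([s,s'])\subset U$ for large $k$, and hence
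$$\int_s^{s'}\!\!\int\chi\,d\mu_t\,dt\le0 .$$
By Lebesgue differentiation, $\int\chi\,d\mu_t\le0$ for almost every $t\in O_U$.

Discard the exceptional times for all tests in $\mathcal T$. At a remaining time, $h(\mu_t)<J_F(\mu_t)$ would contradict Proposition 2. This proves Theorem B. ∎

We next record a known fact.

**(S)** *On a sectional-hyperbolic attractor of a $C^2$ flow, every invariant probability satisfies $h\le J_F$. Equality holds only for the SRB measure.*

Indeed, for an ergodic measure not carried by an equilibrium, the flow direction lies in $F$ and has exponent zero. By area expansion, the other exponents in $F$ are positive. So $J_F$ is the sum of the positive exponents. Ruelle's inequality gives $h\le J_F$, and equality characterizes SRB measures [LY]. The attractor carries exactly one SRB measure [LeY, Theorem 1]. At an equilibrium, $h=0<J_F$. Ergodic decomposition gives (S).

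**Proof of the Corollary.** For sectional-hyperbolic attractors use (S). For a hyperbolic basic set take $E=E^s$, and let $F$ be the sum of the unstable bundle and the flow direction. By [BR], the maximum of $h-J_F$ is negative unless $\Lambda$ is an attractor. For an attractor it is zero, and is attained only at the SRB measure. For equilibria and periodic orbits these statements are immediate. This proves part 1.

If $m=1$, the fibre maps are increasing. The join of $N$ iterates of a partition into intervals therefore has $O(N)$ atoms in each fibre, and so $h(\mu_t)=0$. Taking $F=\mathbb R$ gives part 2. ∎

## 5. Proof of Theorem C

Let $\nu$ be the invariant probability on $\Theta$. For now fix $t$ and omit it from the notation. "Level $a$" refers to the equation $y'=g(\theta\cdot\tau,y)+a$.

A nonempty compact invariant set projects onto $\Theta$, by minimality. Its *boundaries* $u_-\le u_+$ are the minimum and maximum of its fibres. They are semicontinuous, and $\tau\mapsto u_\pm(\theta\cdot\tau)$ are solutions. So the graph of each boundary carries an invariant probability.

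**Lemma 3.** *Let $K$ be chain transitive at level $a$, and let $\tilde u$ be a boundary at a level $\tilde a\ne a$. Then $v=y-\tilde u(\theta)$ has constant sign on $K$ and is bounded away from zero.*

*Proof.* By reflection we may assume $a<\tilde a$. Choose $c>0$ so small that, along orbits in $K$, we have $v'\le-(\tilde a-a)/2$ whenever $|v|\le c$. Then $K\cap\{v\le-c\}$ is forward invariant. Moreover, there is $\tau_0$ such that $v(w)\le c$ implies $v(\Phi^\tau w)\le-c$ for all $\tau\ge\tau_0$.

Being semicontinuous, $\tilde u$ has a point of continuity. So its oscillation is less than $c$ on some ball $O\subset\Theta$. By minimality, every orbit in $\Theta$ visits the concentric ball $O'$ of half the radius within a time $\tau_1$.

Suppose $w,w'\in K$ are sufficiently close and $v(w)\le-c$. At some time $\tau\le\tau_1$, the base point of $\Phi^\tau w$ lies in $O'$. Then the base point of $\Phi^\tau w'$ lies in $O$, and the two $y$-coordinates differ by less than $c$. So $v(\Phi^\tau w')\le c$. Hence $v\le-c$ along the orbit of $w'$ from time $\tau_*=\tau_0+\tau_1$ on. The required closeness does not depend on $w$.

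Now suppose $v\le c$ at some point of $K$. Join this point to any $w'\in K$ by a sufficiently fine chain with times at least $\tau_*$. By induction along the chain, $v(\Phi^{\tau_*}w')\le-c$. Since $K$ is invariant, $v\le-c$ on $K$. The only other possibility is that $v>c$ on $K$. ∎

Call a level *critical* if it has a chain transitive set carrying either

- (i) two invariant probabilities with different values of $\int y$, or
- (ii) an invariant probability with $\int\partial_yg=0$.

**Lemma 4.** *The critical levels form a null set.*

*Proof.* In case (i), the interval $[\int u_-\,d\nu,\int u_+\,d\nu]$ has positive length. By Lemma 3, for two different levels neither interval contains an endpoint of the other. So the intervals are disjoint, and there are only countably many such levels.

At any other critical level, the set in (ii) has $u_-=u_+$ almost everywhere. Thus $u=u_+$ satisfies $\int\partial_yg(\theta,u)\,d\nu=0$. Fix $R$ and consider the levels for which $|u|\le R$. Let $\omega$ be a concave modulus of continuity of $\partial_yg$.

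For two such levels $a\ne\tilde a$, put $v=u-\tilde u$. By Lemma 3, $\log|v|$ is bounded, and
$$r:=\int|v|\,d\nu=\Big|\int u\,d\nu-\int\tilde u\,d\nu\Big| .$$
Along orbits we have $(\log|v|)'=b+(a-\tilde a)/v$, where $|b-\partial_yg(\theta,u)|\le\omega(|v|)$. The left side has mean zero. Using Jensen's inequality twice,
$$\frac{|a-\tilde a|}{r}\le|a-\tilde a|\int\frac{d\nu}{|v|}=\Big|\int b\,d\nu\Big|\le\omega(r).$$

So the levels for which $\int u\,d\nu$ lies in a given interval of length $r$ form a set of diameter at most $r\omega(r)$. Covering $[-R,R]$ by such intervals gives outer measure at most $(2R+r)\omega(r)$. This tends to $0$ with $r$. ∎

**Proof of Theorem C.** Chain transitivity passes to Hausdorff limits, and invariance passes to weak limits. Hence the set of critical pairs $(t,a)$ is $\sigma$-compact. Use a uniformly distributed constant as a probe. By Lemma 4 and Fubini's theorem, for almost every $p$ the pair $(t,p(t))$ is not critical for almost every $t$.

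Take such a $p$ for which Theorem B also holds, and take a singular limit as in that theorem. For almost every $t$, the set $K_t$ is chain transitive and its level is not critical. So $u_-=u_+$ almost everywhere, and $\mu_t$ is the only invariant probability on $K_t$. By the Corollary and noncriticality, $\int\partial_yg\,d\mu_t<0$.

By unique ergodicity, there are $\ell$ and $r>0$ such that $0<A^\ell\le\frac12$ on the $r$-neighbourhood of $K_t$ in $W$. The width $u_+-u_-$ is upper semicontinuous and vanishes somewhere. So it is less than $r$ on a nonempty open set. From that set it decays exponentially along forward orbits, at a uniform rate. Every backward orbit visits that set at arbitrarily large times. Hence the width is identically zero, and $K_t$ is a continuous, uniformly exponentially attracting graph.

Let $\Omega$ be the set of $t\in(0,T)$ for which $K_t$ is a continuous graph on which $A^\ell<1$ for some $\ell$. We have shown that $\Omega$ has full measure.

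If $t\in\Omega$ and $t'$ is close to $t$, then $K_{t'}$ lies in a thin tube around that graph, in which $\Phi^\ell$ contracts fibres uniformly. By invariance, the maximal width of $K_{t'}$ is zero. So $\Omega$ is open.

Let $u(t,\cdot)$ be the function with graph $K_t$. Compactness of the Hausdorff limit shows that $u$ is jointly continuous. Hausdorff convergence then gives the locally uniform convergence. ∎

## 6. Proof of Theorem D

Solutions starting in $X_0\times V$ stay in $X\times V$. The set
$$K=\{(t,x,y):x\in X,\ y\in\Lambda_x\}=\bigcap_{\tau\ge0}\Phi^\tau([0,T]\times X\times V)$$
is compact and invariant. The splittings over the sets $\Lambda_x$ form a partially hyperbolic splitting over $K$. This is because invariant cone fields persist under perturbation, and a dominated splitting of given dimensions is unique.

For each neighbourhood $U$ of $K$ there is $\tau_0$ with $\Phi^{\tau_0}([0,T]\times X\times V)\subset U$. By (G), for small $\varepsilon$ all our paths satisfy
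$$w([\varepsilon\tau_0,T])\subset U.\tag{8}$$

Call a solution *bad* if its slow component is not within $\alpha$ of any solution of the averaged equation. Let $\mathcal C$ be the compact set of all limits of the measures $\frac1T\int_0^T\delta_{w_k(t)}\,dt$, taken over bad solutions with $\varepsilon_k\to0$.

Each $\mu\in\mathcal C$ comes from a singular limit, so $\mu=\frac1T\int\mu_t\,dt$. It is invariant and carried by $K$. Suppose that $h(\mu)\ge J_F(\mu)$. Both sides are averages over $t$, so (S) forces $\mu_t=\nu_{\bar x(t)}$ for almost every $t$. Then $\bar x$ solves the averaged equation, which contradicts badness. Hence $h(\mu)<J_F(\mu)$ for every $\mu\in\mathcal C$.

By Proposition 2 and compactness, there are $c>0$ and finitely many tests $(U_i,\chi_i)$, with $K\subset U_i$, such that for small $\varepsilon$ every bad solution satisfies
$$\max_i\int_0^T\chi_i(w(t))\,dt>2c .$$
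Choose $\tau_0$ as in (8) for $U=\bigcap U_i$. Apply (4) on $[\varepsilon\tau_0,T]$. It shows that the bad values of $z(\varepsilon\tau_0)$ have measure at most $Ce^{-c/\varepsilon}$. The map $z(0)\mapsto z(\varepsilon\tau_0)$ has Jacobian bounded below, so a bound of the same form holds for the bad initial data. ∎

## 7. Proof of Theorem E

### 7.1 Known facts

Write $q=q_a$, and let $I=[-\beta,\beta]$ with $\beta=(1+\sqrt{1+4a})/2$, so that $q^{-1}I=I$. For $0<a<2$, the interval $I_0=[-1-\frac a2,1+\frac a2]$ lies in the interior of $I$. It is mapped into its own interior by $q_{a'}$ for all $a'$ near $a$.

By Lyubich [Ly] and Avila–Moreira [AM], almost every $a$ is *good*, in the following sense. Either $q$ has a hyperbolic attracting cycle, which attracts $0$ (the *regular case*), or there are $c>0$ and $\lambda>1$ with
$$|Dq^k(a)|\ge c\lambda^k,\qquad|q^k(0)|\ge ck^{-2}\qquad(k\ge1)\tag{9}$$
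(the *chaotic case*).

We use Mañé's theorem in the following standard form [MS, Chapter III].

**(M)** Let $a$ be good, and let $V$ be a neighbourhood of $0$ and of the attracting cycle, if there is one. The points $y\in I$ with $y,\dots,q^{k-1}y\notin V$ form a set of measure at most $Ce^{-ck}$. On this set $|Dq^k|\ge ce^{ck}$.

In the chaotic case we also have the following, after reducing $\lambda>1$.

- **(Q1)** $|q^{-k}A|\le C|A|^{1/2}$ for all $k$ and all measurable $A\subset I$ ([NvS]; [MS, §V.4]).
- **(Q2)** The intervals of monotonicity of $q^k|_I$ have length at most $C\lambda^{-k}$ [NS].
- **(Q3)** $\Sigma:=\sum_{k\ge0}1/Dq^k(a)\ne0$ [Le].
- **(Q4)** For continuous $\phi$ and $\alpha>0$, the set of $y\in I$ with $\big|\frac1k\sum_{i<k}\phi(q^iy)-\nu_a(\phi)\big|>\alpha$ has measure at most $Ce^{-ck}$.

Statement (Q4) is known on the periodic interval around $0$ whose return map is topologically exact. There the large deviation principle holds, and its rate function vanishes only at the absolutely continuous invariant probability; see [CRT, Main Theorem and §§1.1–1.2]. It extends to $I$: by (M) the entrance time to that interval has an exponential tail, and by (Q1) preimages of exponentially small sets are exponentially small.

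### 7.2 Scales and shadowing

Put
$$\eta=\sqrt\varepsilon,\qquad L=\big\lceil e^{\sqrt{\log(1/\varepsilon)}}\big\rceil,\qquad\delta=L^{-16},\qquad\sigma=e^{-\log^3(1/\varepsilon)} .$$
Then $L=\eta^{-o(1)}$ and $\log(1/\sigma)=L^{o(1)}$. Fix a good parameter $a$. Constants may depend on $a$, and $\varepsilon$ is small.

In the chaotic case let $Z=I_0\setminus(-\delta,\delta)$. In the regular case let $Z=I_0\setminus V$. Here $V$ is a fixed open neighbourhood of $0$ and of the cycle, such that $\overline V$ lies in the basin of the cycle and $q(\overline V)\subset V$. In both cases, for some $\lambda>1$,
$$|Dq^k(y)|\ge c\delta^2\lambda^k\quad\text{if }y,\dots,q^{k-1}y\text{ lie within }\delta/2\text{ of }Z.\tag{10}$$

In the regular case this follows from (M). In the chaotic case, take the interval of length $c_1\delta^2$ centred at $q^ky$. If $c_1$ is small, (Q1) shows that its pullbacks along the orbit have length less than $\delta/2$, so they miss $0$. The Koebe principle and (Q2) then give (10).

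**Lemma 5.** *Let $k\le L$. Suppose that $u_i\in Z$ and $|u_{i+1}-q(u_i)|\le2\eta$ for $0\le i<k$. Then there is a unique orbit $Y_i=q^iY_0$ with $Y_k=u_k$ and $Y_iu_i>0$ for $i<k$. It satisfies*
$$|Y_i-u_i|\le4\eta\sum_{l=1}^{k-i}|Dq^l(Y_i)|^{-1}\le\eta^{3/4}.\tag{11}$$

*Proof.* Use backward induction on $i$. We have $a-Y_{i+1}=u_i^2+O(\eta^{3/4})$, which is positive. So $Y_i$ exists, and $|Y_i-u_i|\le\eta^{2/3}$. Therefore $Y_l+u_l=2Y_l\big(1+O(\eta^{1/2})\big)$ for $i\le l<k$. A product of at most $L$ such correction factors is $1+o(1)$.

The differences $d_l=Y_l-u_l$ satisfy $d_k=0$ and $|Y_l+u_l|\,|d_l|\le|d_{l+1}|+2\eta$. Iterating gives the first inequality in (11), and (10) gives the second. ∎

Let $G$ be a composition of $k\le L$ maps $q_{a'}$ with $|a'-a|\le2\eta$. Consider the points $u_0$ whose successive images satisfy $u_0,\dots,u_{k-1}\in Z$. The map $u_0\mapsto Y_0$ is injective, because $u_k$ and the signs determine $u_0$. Its derivative is $\prod u_i/Y_i=1+o(1)$. So on this set of points, for every measurable $A$,
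$$|G'(u_0)|\ge c\delta^2\lambda^k,\qquad|\{u_0:Y_0\in A\}|\le2|A| .\tag{12}$$

### 7.3 One block

**Proposition 6.** *Let $a$ be good, let $\phi$ be Lipschitz, and let $\alpha>0$. The following holds for all small $\varepsilon$ and all $b_0,\dots,b_{L-1}\in[-\eta,\eta]$. There is a set $S$ with $|S|\le\eta/L$ such that, for each $s\in[-\eta,\eta]\setminus S$ and each interval $B$ with $|B|\ge\sigma$, the orbits of*
$$u_{i+1}=a+s+b_i-u_i^2$$
*satisfy*
$$\Big|\Big\{u_0\in B\cap I_0:\Big|\frac1L\sum_{i<L}\phi(u_i)-\nu_a(\phi)\Big|>\alpha\Big\}\Big|\le\frac{|B|}L .$$

*Proof.* Put $j_0=\lceil\sqrt L\rceil$.

In the regular case take $S=\emptyset$. Apply (M) to a smaller neighbourhood than $V$, and use (12). It follows that the points which avoid $V$ for $j_0$ steps have measure at most $Ce^{-c\sqrt L}\le\sigma/L$. Every other orbit enters $V$ and stays there. On $\overline V$, the averages of $\phi$ under $q$ converge uniformly to $\nu_a(\phi)$. Comparing with $q$ on pieces of a fixed large length gives the claim.

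Now assume the chaotic case, and put $\Delta=(-\sqrt\delta,\sqrt\delta)$.

**Step 1: excluding parameters.** Let $S$ be the set of $s$ for which an orbit started at $0$, at some time $i<L$, returns to $\Delta$ by time $L$.

Fix the starting time, and relabel so that $u_0$ is the critical value. Thus $|u_0-a|\le2\eta$ and $du_0/ds=1$. Let $S_k$ be the set of $s$ for which $u_k$ is the first point in $\Delta$. It suffices to prove $|S_k|\le\eta L^{-3}$.

For $s\in S_k$, Lemma 5 gives a point $Y_0(s)$ with $|Y_0-a|\le2\eta^{3/4}$. Put $l_0=\lfloor\frac1{10}\log\frac1\eta\rfloor$. Since $|q'|\le4$ on $I$, we have $|q^lY_0-q^la|\le\eta^{1/2}$ for $l\le l_0$. By (9), it follows that $k>l_0$, and that $Dq^l(Y_0)=(1+o(1))Dq^l(a)$ uniformly for $l\le l_0$. By (10), $\sum_{l_0<l\le k}|Dq^l(Y_0)|^{-1}=o(1)$. Hence
$$\sum_{l\le k}|Dq^l(Y_0)|^{-1}=O(1),\qquad\sum_{l\le k}Dq^l(Y_0)^{-1}=\Sigma+o(1).$$

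By (11), $Y_0$ lies in the interval $B^*=[a-C\eta,a+C\eta]$. Also
$$\frac{du_k}{ds}=\sum_{l=0}^k\prod_{i=l}^{k-1}(-2u_i)=Dq^k(Y_0)\,(\Sigma+o(1)),$$
so $dY_0/ds=\Sigma+o(1)$.

Suppose $Y_0(s)=Y_0(\tilde s)$. The same computation, with $u_i+\tilde u_i$ in place of $2u_i$, gives
$$0=u_k-\tilde u_k=(s-\tilde s)\,Dq^k(Y_0)\,(\Sigma+o(1)).$$
By (Q3), $s=\tilde s$. So $Y_0$ is injective on $S_k$, and $|S_k|\le C\,|B^*\cap q^{-k}\Delta|$.

To estimate this measure, put $\rho=(\log\frac1\eta)^{-4}$. Let $N$ be the first time at which $|q^NB^*|\ge\rho$. For $l\le\min(N,C_1\log\frac1\eta)$, the interval $q^lB^*$ has length at most $4\rho$. By (9), its distance from $0$ is at least $c(\log\frac1\eta)^{-2}$. So it misses $\Delta$, and $q^l$ has distortion at most $2$ on $B^*$. The growth in (9) then forces $N<C_1\log\frac1\eta$, if $C_1$ is large.

Thus $B^*\cap q^{-k}\Delta$ is empty for $k\le N$. For $k>N$, (Q1) gives
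$$|B^*\cap q^{-k}\Delta|\le\frac{2|B^*|}{\rho}\,|q^{-(k-N)}\Delta|\le C\eta\rho^{-1}L^{-4}.$$
Since $\rho^{-1}=L^{o(1)}$, this proves $|S_k|\le\eta L^{-3}$.

**Step 2: close returns are rare.** Fix $s\notin S$. Let $G_{ij}$ be the polynomial $u_i\mapsto u_j$, for $0\le i<j\le L$. Its complex critical values are the real numbers $G_{lj}(0)$ with $i\le l<j$, and they lie outside $\Delta$. So every inverse branch of $G_{ij}$ is univalent on the complex disc of radius $\sqrt\delta$ about $0$, and omits the value $0$.

Let $i<j$ be consecutive visits to $(-\delta,\delta)$ of an orbit in $I_0$, and put $D=|G_{ij}'(u_i)|$. Koebe's one-quarter theorem and (12) give, respectively,
$$D\ge\frac{\sqrt\delta}{8|u_i|}\ge\frac1{8\sqrt\delta},\qquad D\ge c\,|u_i|\,\delta^2\lambda^{j-i}.$$
Thus $D^2\ge c\delta^{5/2}\lambda^{j-i}$ and $D^6\ge c\delta^{-3}$, so $D^8\ge\lambda^{j-i}$. Using (12) up to the first visit, we obtain
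$$|G_{0j}'(u_0)|\ge c\delta^2\lambda^{j/8}\qquad\text{whenever }u_0\in I_0\text{ and }|u_j|<\delta.\tag{13}$$

For $j\ge j_0$, this bound exceeds $1/\sigma$. Consider the inverse branches of $G_{0j}$ through points $u_0\in B\cap I_0$ with $|u_j|<\delta$. By Koebe's distortion theorem, they map $\frac12\Delta$ with bounded distortion onto disjoint intervals of length at most $\sigma$. These intervals meet $B$, so their total length is at most $3|B|$. Hence
$$|\{u_0\in B\cap I_0:|u_j|<\delta\}|\le C\sqrt\delta\,|B| .$$
Summing over $j_0\le j\le L$, we discard a set of measure at most $CL^{-7}|B|$.

**Step 3: the remaining orbits.** These orbits lie in $Z$ from time $j_0$ on. Suppose the average of $\phi$ along one of them deviates from $\nu_a(\phi)$ by more than $\alpha$. Then the average along the true orbit that shadows $u_{j_0},\dots,u_L$ deviates by more than $\alpha/2$. By (Q4) and (12), $u_{j_0}$ lies in a set $A$ with $|A|\le Ce^{-cL}$.

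Pull $A$ back to time $0$, sorting the orbits by their last visit to $(-\delta,\delta)$ before time $j_0$. The pieces before and after that visit each have at most $2^{j_0}$ monotone branches. By (13) and (12), their derivatives are at least $c\delta^2$ at the relevant points. For the single step at the visit, use $|q_{a'}^{-1}A'|\le2|A'|^{1/2}$. If there is no visit, use (12) alone.

The total measure is at most $e^{O(\sqrt L)}e^{-cL/2}$, which is less than $\sigma/(2L)$. Together with Step 2, this proves the proposition. ∎

### 7.4 The whole sweep

It suffices to treat sweeps with values in $[1/R,2-1/R]$, for each integer $R$. Call these *admissible*. Fix a Lipschitz function $\phi$ from a countable dense subset of $C[-2,2]$, and a rational $\alpha>0$.

By Lusin's theorem, almost all of $(0,2)$ is covered by countably many compact sets of good parameters on which $a\mapsto\nu_a(\phi)$ is continuous. Fix one of them and an integer $N$. Let $\Gamma$ be the subset on which Proposition 6 holds for all $\varepsilon<1/N$. As these choices vary, the countably many closures $\overline\Gamma$ cover almost all of $(0,2)$.

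Let $\zeta$ be smooth, equal to $1$ on $[0,1]$, and supported in $(-1,2)$. Use the probe
$$\Pi(t)=\xi+\sum_{j\ge1}\sum_{k=0}^{2^j}2^{-j^2}\xi_{jk}\,\zeta(2^jt-k),$$
where $\xi$ and the $\xi_{jk}$ are independent and uniform on $[-1,1]$. Let $a=a^0+\Pi$ for a given $a^0\in C^\infty$, and write $a_i=a(\varepsilon i)$.

Fix $t\le1-2\varepsilon L$, put $i=\lfloor t/\varepsilon\rfloor$, and define
$$\phi_\varepsilon(t)=\frac1L\sum_{l=1}^L\phi(y_{i+l}).$$
We claim that for small $\varepsilon$, uniformly in $t$,
$$\mathbb P\Big(a\text{ is admissible},\ a(t)\in\overline\Gamma,\ |\phi_\varepsilon(t)-\nu_{a(t)}(\phi)|>2\alpha\Big)\le C/L.\tag{14}$$

Choose $j$ with $\varepsilon/8<2^{-j}\le\varepsilon/4$, and let $k=\lfloor2^j\varepsilon i\rfloor$. The variable $\xi_{jk}$ affects $a_i$ and no other $a_l$. Condition on all variables except $\xi$ and $\xi_{jk}$. The numbers $b_l=a_{i+1+l}-a_{i+1}$, for $l<L$, are then fixed, and $|b_l|\le C\varepsilon L\le\eta$.

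Cover $\overline\Gamma$ by $O(1/\eta)$ intervals of radius $\eta/2$ centred at points $a_*\in\Gamma$. On the event in (14), some centre $a_*$ satisfies
$$|a_{i+1}-a_*|\le\eta,\qquad|\phi_\varepsilon(t)-\nu_{a_*}(\phi)|>\alpha .$$
The second inequality uses the uniform continuity of $\nu_a(\phi)$ on $\overline\Gamma$. Moreover, admissibility gives $|y_l|\le1+a_l/2$ for all $l$, by induction. So $y_{i+1}$ lies in the interval $I_0$ of the parameter $a_*$.

The number $s=a_{i+1}-a_*$ equals $\xi$ plus a constant. Given $\xi$, the point $y_{i+1}=a_i-y_i^2$ is uniform on an interval of length $2^{1-j^2}\ge\sigma$. By Proposition 6, each centre $a_*$ contributes probability $O(\eta/L)$. Summing over the centres proves (14).

Let $X(\varepsilon)$ be the measure of the set of $t$ for which the event in (14) occurs. Since $\int_0^1L^{-1}\,d\varepsilon/\varepsilon<\infty$, almost surely
$$\int_0^1X(\varepsilon)\,\frac{d\varepsilon}\varepsilon<\infty$$
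for all the countably many choices made above. By Fubini's theorem in $\xi$, it is also almost sure that, for each $\phi$ and $\alpha$, the value $a(t)$ lies in one of the sets $\overline\Gamma$ for almost every $t$. These Borel conditions therefore define a prevalent set of sweeps.

For such a sweep, apply Lemma 1 with $d\varrho=d\varepsilon/\varepsilon$. As $\varepsilon\to0$ outside the resulting set $\mathcal E$, the bounded functions $\phi_\varepsilon$ converge in measure to $t\mapsto\nu_{a(t)}(\phi)$. Since $\varepsilon L\to0$, this proves Theorem E for products of $\phi$ with a continuous function of $t$. Linear combinations of these products are dense, which completes the proof. ∎
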